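\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The CFL condition for the $p$-version of Runge--Kutta discontinuous Galerkin methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
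\maketitle

\begin{abstract}
  Discontinuous Galerkin methods of degree $p$ are commonly combined with an explicit Runge--Kutta
  method of order $p+1$ and run at the Courant number $1/(2p+1)$. For $p\geq 2$, this rule of Cockburn
  and Shu rests on numerical evidence. We prove it for linear advection in every degree for which a
  stable Courant number exists at all, namely $p\equiv 2,3 \pmod 4$. In the other degrees it holds
  after raising the order in time by one or two. The result covers arbitrary tensor product meshes,
  and the stability constant depends only on the space dimension. We also show that the spectral radius
  of the spatial operator grows like $2p^2/\log p$, and that the exact limit for the Courant number
  behaves like $\log p/(2ep)$.
\end{abstract}

\section{Introduction}
Transport and wave phenomena often have to be simulated over long distances, which calls for
discretizations of high order. A popular choice are the Runge--Kutta discontinuous Galerkin (RKDG)
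methods, which combine upwind discontinuous elements of degree $p$ in space with explicit timestepping.
Their cost is governed by the largest stable Courant number.

For a Runge--Kutta method with $p+1$ stages and order $p+1$, Cockburn and Shu~\cite{CS01} recommend the
Courant number $1/(2p+1)$, and this has become the standard choice. It is derived from the linear
advection equation on a uniform mesh. The rule is elementary for $p=0$ and was proved for $p=1$
in~\cite{CS91}. For higher degrees, it is supported in~\cite{CS01} by numerically computed stability
limits, which exceed it by a few percent. To our knowledge, there has been no proof for general $p$.

Two lines of research come close. Energy methods~\cite{ZS10,SS19,XZSW19} give stability for many
combinations of order and degree and allow for nonuniform meshes, but they require the Courant number
to be sufficiently small. Fourier analysis relates the eigenvalues of the spatial operator to Pad\'e
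approximants of the exponential function~\cite{HA02,Ain04}. On this basis, Krivodonova and
Qin~\cite{KQ13} bounded the spectral radius by $(p+1)(p+2)$, proved that it grows slower than
quadratically, and suggested from computations a growth like $(p+1)^{1.75}$; see~\cite{KQ13b} for
nonuniform meshes. Their explicit bound is too large to yield the rule. It confines the scaled
spectrum to a disk of radius about $p/2$, whereas the stability region only extends to about $p/e$.
For related schemes, \cite{Hua26} finds the sharp limit for piecewise constants on sparse grids,
and~\cite{Pop26} computes the limits of ADER-DG methods degree by degree.

In a different context, Rieder~\cite{Rie24} introduced a $p$-version of convolution quadrature, in
which the order is raised instead of the step being refined. It relies on a functional calculus for the
discontinuous Galerkin time derivative, whose symbol $\delta(z)$ is controlled explicitly in $p$ by
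testing with $u$ and with $x u'$.

Here we carry this approach over to the CFL problem. For $|z|=1$, Rieder's $\delta(z)$ is the Fourier
symbol of the upwind method, and one timestep is a polynomial in this symbol whose order grows with $p$.
His two test functions keep the spectrum away from the imaginary axis. We complement them with a
convexity argument, which reduces the location of the remaining spectrum to one inequality on the real
axis. This is accurate enough for all $p\geq 2$, although the margin is below two percent for $p=3$.

Section~\ref{sect:model} fixes the model problem and the notation. In Section~\ref{sect:symbol} we
locate the spectrum of the symbol and determine its size, and Section~\ref{sect:rk} provides the matching
parts of the Runge--Kutta stability regions. Section~\ref{sect:abstract} contains the tools for passing
from eigenvalues to norms on arbitrary meshes. These are combined in Section~\ref{sect:cfl}, where
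Theorem~\ref{thm:main} proves the rule and Theorem~\ref{thm:sharp} gives the asymptotics of the exact
limit. Section~\ref{sect:practical} discusses the scope of the results.

\section{Model problem}
\label{sect:model}
We study the advection equation
$$
\partial_t u+\sum_{i=1}^d c_i\,\partial_{x_i}u=0
$$
on a box in $\R^d$ with periodic boundary conditions. The speeds $c_i$ are constant, and it is no
restriction to take them positive. Functions are complex valued, and $\|\cdot\|$ denotes the $L^2$-norm
or the induced operator norm.

Let $\TT$ be any partition of a periodic interval into cells $I_j=(x_{j-1},x_j)$. We write $\PP_p$ for
the polynomials of degree at most $p$ and $\mathcal S^{p,0}(\TT)$ for the functions which belong to
$\PP_p$ on each cell. The \emph{upwind derivative} is the operator $A$ on $\mathcal S^{p,0}(\TT)$ given by
$$
(Au,v)=\sum_j\Big(\int_{I_j}u'\,\overline v\,dx
+\big(u(x_{j-1}^+)-u(x_{j-1}^-)\big)\overline{v(x_{j-1}^+)}\Big).
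$$
It is accretive, since $\Re(Au,u)=\frac12\sum_j|u(x_j^+)-u(x_j^-)|^2\geq0$.

In $d$ dimensions we take one partition $\TT_i$ per direction and denote its \emph{smallest} cell
length by $h_i$. On the tensor product of the spaces $\mathcal S^{p,0}(\TT_i)$, the spatial operator is
$\bA:=\sum_i c_iA_i$, where $A_i$ acts on the variable $x_i$. For this problem, every explicit
Runge--Kutta method with $m$ stages and linear order $m$ takes the form
\begin{align}
  \label{eq:rkdg}
  u^{k+1}=T_m(-\tau\bA)\,u^k \qquad\text{with}\qquad T_m(w):=\sum_{j=0}^m\frac{w^j}{j!}.
\end{align}
Here $\tau>0$ is the timestep, and the \emph{Courant number} is $\nu:=\tau\sum_i c_i/h_i$.

\subsection{A brief summary of von Neumann analysis}
On a uniform mesh with cells of length one, the discrete Fourier transform splits $A$ into the maps
$\delta(z):\PP_p\to\PP_p$ defined by
\begin{align}
  \label{eq:delta}
  \int_0^1[\delta(z)u]\,\overline v\,dx=\int_0^1u'\,\overline v\,dx+\big(u(0)-z\,u(1)\big)\overline{v(0)}
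  \qquad\forall v\in\PP_p .
\end{align}
If there are $N$ cells, then $z$ runs through the $N$-th roots of unity. This is the convolution
quadrature symbol of~\cite[Section~4]{Rie24}.

\begin{definition}
  Let $\Sigma_p$ be the union of the spectra of $\delta(z)$ over $|z|=1$. The \emph{spectral radius}
  and the \emph{von Neumann limit} are
  $$
  \Lambda_p:=\max_{\lambda\in\Sigma_p}|\lambda|,\qquad
  \nu_p:=\sup\big\{\nu\geq0:\ |T_{p+1}(-\nu'\lambda)|\leq1\ \ \forall\lambda\in\Sigma_p,\ 0\leq\nu'\leq\nu\big\}.
  $$
\end{definition}

Throughout the paper we set $n:=p+1$, and with each $\lambda\neq0$ we associate the numbers
\begin{align}
  \label{eq:variables}
  \mu:=1/\lambda,\qquad \alpha:=n|\mu|,\qquad \xi:=2n^2\Re\mu=2n\alpha\,\frac{\Re\lambda}{|\lambda|}.
\end{align}

\section{The discontinuous Galerkin symbol}
\label{sect:symbol}

\subsection{Derivation of the transfer function}
We look at a single cell with an inflow value $b\in\C$, that is, at $u\in\PP_p$ satisfying
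\begin{align}
  \label{eq:cell}
  \int_0^1u'\,\overline v\,dx+\big(u(0)-b\big)\overline{v(0)}=\lambda\int_0^1u\,\overline v\,dx
  \qquad\forall v\in\PP_p .
\end{align}
Let $L_k$ be the Legendre polynomials on $(0,1)$ with $L_k(1)=1$. We use the standard facts
$\|L_k\|^2=1/(2k+1)$ and, for $j\leq k$,
\begin{align}
  \label{eq:legendre}
  \max_{[0,1]}|L_k^{(j)}|=L_k^{(j)}(1)=(-1)^{k+j}L_k^{(j)}(0)=\frac{(k+j)!}{j!\,(k-j)!}.
\end{align}
The polynomial $\ell:=\sum_{k=0}^p(-1)^k(2k+1)L_k$ satisfies $\int_0^1\ell v=v(0)$ on $\PP_p$, and
$\|\ell\|=n$. The solutions of~\eqref{eq:cell} are described by the two polynomials
$$
f(\mu):=\sum_{k\geq0}\frac{f_k}{k!}\mu^k,\quad f_k:=\prod_{l=0}^{k-1}(n^2-l^2),\qquad\quad
g(\mu):=\sum_{k\geq0}\frac{g_k}{k!}\mu^k,\quad g_k:=\prod_{l=1}^{k}(n^2-l^2).
$$
Their coefficients are nonnegative, and
\begin{align}
  \label{eq:crude}
  |f(\mu)|\leq e^{n^2|\mu|}=e^{n\alpha},\qquad |g(\mu)|\leq e^{(n^2-1)|\mu|}\leq e^{n\alpha}.
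\end{align}

\begin{lemma}
  \label{lemma:transfer}
  For $\lambda\neq0$ set $u_\lambda:=\sum_{j=0}^p\mu^{j+1}\ell^{(j)}$. Then
  $$
  u_\lambda(0)=1-f(-\mu),\qquad u_\lambda(1)=(-1)^p\,n\mu\, g(\mu),
  $$
  and the solutions $(u,b)$ of~\eqref{eq:cell} are the multiples of $(u_\lambda,-f(-\mu))$.
  In particular, $\lambda\in\Sigma_p$ if and only if $|f(-\mu)|=\alpha|g(\mu)|$.
\end{lemma}
\begin{proof}
  With $J:=u(0)-b$, equation~\eqref{eq:cell} says $u'-\lambda u=-J\ell$. Differentiation is nilpotent
  on $\PP_p$, so this means $u=Ju_\lambda$ and $b=J(u_\lambda(0)-1)$.

  Fix $j$ and let $Q_k:=\prod_{l=-j}^j(k+l)$. From~\eqref{eq:legendre} we obtain
  $$
  j!\,(2k+1)L_k^{(j)}(1)=Q_{k+1}+Q_k=\frac{(k+1)Q_{k+1}-kQ_k}{j+1}.
  $$
  Hence the sums for $\ell^{(j)}(1)$ and $\ell^{(j)}(0)$ telescope. As $Q_0=0$, $Q_n=ng_j$ and
  $nQ_n=f_{j+1}$, they equal $(-1)^p\,n g_j/j!$ and $(-1)^jf_{j+1}/(j+1)!$, respectively. This gives the
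  boundary values of $u_\lambda$. Finally, \eqref{eq:cell} with $b=zu(1)$ is the eigenvalue problem
  for $\delta(z)$.
\end{proof}

We define the transfer function, which is the ratio of outflow to inflow, and the filled spectrum by
$$
r(\lambda):=(-1)^n\,\frac{n\mu\,g(\mu)}{f(-\mu)},\qquad\quad
\Omega_n:=\big\{\lambda\neq0:\ |f(-\mu)|\leq\alpha|g(\mu)|\big\}\supseteq\Sigma_p\setminus\{0\}.
$$

\begin{remark}
  The function $r$ is the $(p,p+1)$ Pad\'e approximant of $e^\lambda$, and in this form
  Lemma~\ref{lemma:transfer} is well known~\cite{LR74,Ain04,KQ13}. We only need
  $r(\lambda)=1+\lambda+\bigO(\lambda^2)$ as $\lambda\to0$, which can be read off from the two leading
  coefficients of $f$ and $g$.
\end{remark}

\subsection{Basic properties of the transfer function}
The first estimate is the argument of~\cite[Section~4.2]{Rie24}, applied to $u_\lambda$.

\begin{lemma}
  \label{lemma:test}
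  For all $\lambda\neq0$,
  \begin{align}
    \label{eq:test}
    |f(-\mu)|^2-\alpha^2|g(\mu)|^2=1-2\Re\lambda\,\|u_\lambda\|^2\geq1-\max(\xi,0)\,|g(\mu)|^2 .
  \end{align}
\end{lemma}
\begin{proof}
  Write $u=u_\lambda$. The real part of~\eqref{eq:cell} with $v=u$ reads
  $$
  2\Re\lambda\,\|u\|^2=|u(1)|^2-|b|^2+|u(0)-b|^2,
  $$
  which is the stated identity. It implies the inequality if $\Re\lambda\leq0$. Otherwise we take
  $v=xu'\in\PP_p$ and divide by $\lambda$. This gives
  $$
  0\leq2\Re\mu\int_0^1x|u'|^2\,dx=\int_0^1x\,(|u|^2)'\,dx=|u(1)|^2-\|u\|^2 .
  $$
  Thus $\|u\|\leq\alpha|g(\mu)|$, and it remains to note that $2\alpha^2\Re\lambda=\xi$.
\end{proof}

The second estimate comes from a product formula. Both $f$ and $g$ are generalized Bessel polynomials,
for which such formulas are classical~\cite{Bur51,Gro78}. We include a short proof.

\begin{lemma}
  \label{lemma:product}
  Let $(y,\beta)=(f,0)$ or $(y,\beta)=(g,2)$. With the convention $\binom{-1}{0}=1$,
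  \begin{align}
    \label{eq:product}
    y(\mu_1)\,y(\mu_2)=\sum_{i,j\geq0}\frac{y_{i+j}}{i!}\binom{i+2j+\beta-1}{j}(\mu_1+\mu_2)^i(\mu_1\mu_2)^j .
  \end{align}
\end{lemma}
\begin{proof}
  The recursion for $y_k$ shows that $y$ is an eigenfunction of $\partial_\mu+D(D+\beta)$, where
  $D:=\mu\partial_\mu$. The product $y(\mu_1)y(\mu_2)$ is therefore annihilated by
  $$
  \partial_{\mu_1}-\partial_{\mu_2}+(D_1-D_2)(D_1+D_2+\beta).
  $$
  Being a symmetric polynomial, it has an expansion $\sum w_{ij}(\mu_1+\mu_2)^i(\mu_1\mu_2)^j$. We apply
  the operator, cancel the factor $\mu_1-\mu_2$ and compare coefficients. The result is
  $$
  (j+1)\,w_{i,j+1}=(i+1)(i+1+2j+\beta)\,w_{i+1,j}.
  $$
  Setting $\mu_2=0$ gives $w_{i0}=y_i/i!$. These relations determine all $w_{ij}$, and the coefficients
  in~\eqref{eq:product} satisfy them.
\end{proof}

For $0\leq\alpha<1/2$ we abbreviate
$$
s:=\sqrt{1-4\alpha^2},\qquad\kappa:=\frac{2}{1+s},\qquad\omega(\alpha):=\frac12\Big(\frac1s-1\Big).
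$$

\begin{corollary}
  \label{cor:convex}
  There are polynomials $\Phi_0,\Phi_2$ with nonnegative coefficients such that
  $|f(\mu)|^2=\Phi_0(\alpha,\xi)$ and $|g(\mu)|^2=\Phi_2(\alpha,\xi)$. For $0<\alpha<1/2$ and $\xi>0$ put
  $$
  P_1(\alpha,\xi):=\xi\,\Phi_2,\qquad P_2(\alpha,\xi):=\alpha\sqrt{\Phi_0\Phi_2}+\omega(\alpha).
  $$
  \begin{enumerate}[(i)]
  \item\label{it:F} If $\alpha<1/2$, then $|f(\mu)f(-\mu)-1|\leq\omega(\alpha)$.
  \item\label{it:geq} Every $\lambda\in\Omega_n$ has $\xi>0$ and $\xi|g(\mu)|^2\geq1$. If also
    $\alpha<1/2$, then $P_1\geq1$ and $P_2\geq1$.
  \item\label{it:convex} $P_1$ and $P_2$ are nondecreasing in each variable, and they are convex
    functions of $(\log\alpha,\log\xi)$.
  \item\label{it:bounds} $P_1\leq s^{-1}\kappa\xi\,e^{\kappa\xi}$ and
    $P_2\leq s^{-1}\alpha\,e^{\kappa\xi}+\omega(\alpha)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
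  We obtain $\Phi_\beta$ from~\eqref{eq:product} with $\mu_1=\mu$ and $\mu_2=\overline\mu$, since then
  $n^2(\mu_1+\mu_2)=\xi$ and $n^2\mu_1\mu_2=\alpha^2$. The bound $0\leq y_k\leq n^{2k}$ and the
  classical series
  $$
  \sum_{j\geq0}\binom{2j+k}{j}\alpha^{2j}=\frac{\kappa^k}{s}\qquad(k\geq-1)
  $$
  yield $\Phi_\beta\leq s^{-1}\kappa^{\beta-1}e^{\kappa\xi}$, and thus~(\ref{it:bounds}). For
  $\mu_2=-\mu$ only the terms with $i=0$ remain. The series with $k=-1$ has the sum $1+\omega(\alpha)$,
  which gives~(\ref{it:F}).

  In~(\ref{it:geq}), everything except $P_2\geq1$ is contained in Lemma~\ref{lemma:test}. That
  inequality follows from $1-\omega(\alpha)\leq|f(\mu)f(-\mu)|\leq\alpha|f(\mu)g(\mu)|$.

  For~(\ref{it:convex}), note that $\omega$ is also a power series with nonnegative coefficients.
  Monomials are nondecreasing and logarithmically convex in $(\log\alpha,\log\xi)$, and both properties
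  are preserved by sums, products and square roots.
\end{proof}

\subsection{Location of the spectrum}
We will compare $\Omega_n/(2n-1)$ with the sets
\begin{align}
  \label{eq:lens}
  G_n:=\big\{w\in\C:\ |w|^{n+1}\leq R_n^{\,n}\Re w\big\},\qquad
  R_3:=2.375,\quad R_4:=2.76,\quad R_n:=0.35\,(n+4)\ \ (n\geq5).
\end{align}
A point $w\neq0$ lies in $G_n$ if and only if $(|w|/R_n)^n\leq\Re w/|w|$. Since the radii $R_n$
increase with $n$, so do the sets $G_n$.

\begin{theorem}
  \label{thm:enclosure}
  Let $n\geq3$, $\lambda\in\Omega_n$ and $w:=\lambda/(2n-1)$. If $|w|\geq\rho_n:=\frac{3n}{2n+2}$, then
  $$
  |w|^{n+1}<R_n^{\,n}\Re w .
  $$
\end{theorem}
\begin{proof}
  Let $\mu_0$, $\alpha_0$ and $\xi_0=2n\alpha_0$ be the numbers~\eqref{eq:variables} for the real point
  $\lambda_0:=(2n-1)R_n$. Suppose that the claim fails. This means
  \begin{align}
    \label{eq:contra}
    \xi\leq\Xi(\alpha):=\xi_0\,(\alpha_0/\alpha)^{n-1}.
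  \end{align}
  In the first two steps we assume $n\geq4$.

  \emph{Step 1: the real point.} We show that
  \begin{align}
    \label{eq:real}
    P_2(\alpha_0,\xi_0)=\alpha_0f(\mu_0)g(\mu_0)+\omega(\alpha_0)<1.
  \end{align}
  For $n=4,5,6$, direct evaluation gives the upper bounds in the last four columns below.
  $$
  \begin{array}{cc|cccc}
    n&\lambda_0&f(\mu_0)&g(\mu_0)&\omega(\alpha_0)&P_2(\alpha_0,\xi_0)\\\hline
    4&19.32&2.223&2.047&0.050&0.993\\
    5&28.35&2.362&2.224&0.035&0.962\\
    6&38.50&2.501&2.388&0.027&0.958
  \end{array}
  $$
  For $n\geq7$ we use~\eqref{eq:crude} and bound the first term in~\eqref{eq:real} by
  $$
  \alpha_0e^{(2n^2-1)\mu_0}=\frac{20n}{7(n+4)(2n-1)}\,
  \exp\Big(\frac{20}{7}\Big[1-\frac{31}{9(n+4)}-\frac{1}{9(2n-1)}\Big]\Big).
  $$
  The logarithmic derivative of this expression with respect to $n$ is
  $$
  \Big(\frac{620}{63(n+4)^2}-\frac1{n+4}\Big)+\Big(\frac{40}{63(2n-1)^2}-\frac1{n(2n-1)}\Big)<0,
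  $$
  and $\alpha_0$ decreases as well. At $n=7$ the expression is below $0.972$ and
  $\omega(\alpha_0)<0.021$. This proves~\eqref{eq:real}.

  \emph{Step 2: convexity.} The assumption $|w|\geq\rho_n$ gives
  $\alpha\leq\frac{2n+2}{3(2n-1)}<0.48$. Moreover $\Xi(0.36)\leq0.32$. Indeed, its value for $n=4$ is
  $0.315\ldots$, while for $n\geq5$ we have $\alpha_0<0.18$ and so $\Xi(0.36)\leq0.36\,n\,2^{1-n}$.
  Consequently $\Xi(0.48)\leq0.32\cdot(3/4)^3=0.135$.

  At $\alpha=0.36$ we have $s>0.693$ and $\kappa<1.182$. At $\alpha=0.48$ we have $s=0.28$ and
  $\kappa=1.5625$. Corollary~\ref{cor:convex}(\ref{it:bounds}) therefore gives
  \begin{align}
    \label{eq:points}
    P_2(0.36,0.32)<0.98,\qquad P_1(0.36,0.32)<0.80,\qquad P_1(0.48,0.135)<0.94 .
  \end{align}
  The graph of $\Xi$ is a straight line in the variables $(\log\alpha,\log\xi)$. By
  Corollary~\ref{cor:convex}(\ref{it:convex}), the maximum of $P_1$ or $P_2$ over a piece of it is
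  attained at an endpoint. We combine this with monotonicity and~\eqref{eq:contra}--\eqref{eq:points}.
  If $\alpha_0\leq\alpha\leq0.36$, then $P_2(\alpha,\xi)<1$. If $0.36\leq\alpha\leq0.48$, then
  $P_1(\alpha,\xi)<1$. If $\alpha\leq\alpha_0$, then $\xi\leq2n\alpha\leq\xi_0$ and again
  $P_2(\alpha,\xi)<1$. Each case contradicts Corollary~\ref{cor:convex}(\ref{it:geq}).

  \emph{Step 3: the case $n=3$.} Here $f=1+9\mu+36\mu^2+60\mu^3$ and $g=1+8\mu+20\mu^2$. In terms of
  $a:=\Re\mu>0$ and $S:=|\mu|^2$, the condition $\lambda\in\Omega_3$ becomes $\Psi(a,S)\geq1$, where
  $$
  \Psi(a,S):=1-|f(-\mu)|^2+9S|g(\mu)|^2=(18a-144a^2+480a^3)+aS\,(432-1440a+7200S).
  $$
  We have $\mu_0=8/95$ and $S\leq(8/45)^2<0.38\mu_0$. Inequality~\eqref{eq:contra} says
  $aS\leq\mu_0^3$, which implies $a\leq\mu_0$ because $a^2\leq S$. It follows that
  $$
  S=\frac{aS}{\mu_0}+(\mu_0-a)\frac{S}{\mu_0}\leq\mu_0^2+0.38\,(\mu_0-a).
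  $$
  The first bracket in $\Psi$ has slope at least $3.6$, and the second bracket is positive. Hence
  $$
  \Psi(a,S)-\Psi(\mu_0,\mu_0^2)\leq(\mu_0-a)\big(-3.6+\mu_0^3\,(1440+7200\cdot0.38)\big)\leq0 .
  $$
  But $f(-\mu_0)>0.461$ and $3\mu_0g(\mu_0)<0.459$, so $\Psi(\mu_0,\mu_0^2)<1$. This is a contradiction.
\end{proof}

The radii $R_n$ were chosen with small degrees in mind. For large degrees the spectrum is smaller by a
logarithmic factor.

\begin{theorem}
  \label{thm:radius}
  Let $W$ be the Lambert function, i.e., $W(x)e^{W(x)}=x$. As $p\to\infty$,
  $$
  \Lambda_p=\frac{2n^2}{W(2n)}+\bigO(\log n),\qquad\text{and in particular}\qquad
  \Lambda_p\sim\frac{2p^2}{\log p}.
  $$
  The same expansion holds for the largest real point of $\Sigma_p$.
\end{theorem}
\begin{proof}
  The number $\alpha_\star:=W(2n)/(2n)$ solves $\alpha_\star e^{2n\alpha_\star}=1$. Let
  $\varepsilon:=C_0n^{-3}\log^3n$, where $C_0$ is a large constant, and let $n$ be large. For
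  $\alpha\leq\alpha_\star+\varepsilon$ we have $\omega(\alpha)=\bigO(n^{-2}\log^2n)$.

  If $\alpha\leq\alpha_\star-\varepsilon$, then~\eqref{eq:crude} gives
  $\alpha|f(\mu)g(\mu)|+\omega(\alpha)\leq e^{-2n\varepsilon}+\omega(\alpha)<1$, so
  $\lambda\notin\Omega_n$.

  Now let $\mu>0$ with $\alpha=\alpha_\star+\varepsilon$, and put $x:=n\alpha\leq\log n$. Since
  $f_k\geq g_k\geq n^{2k}(1-k^3/n^2)$ for all $k$,
  $$
  f(\mu)\geq g(\mu)\geq e^x\big(1-n^{-2}(x^3+3x^2+x)\big).
  $$
  For $C_0$ large enough, we conclude from Corollary~\ref{cor:convex}(\ref{it:F}) that
  $$
  \alpha f(\mu)g(\mu)\geq e^{2n\varepsilon}\big(1-5n^{-2}\log^3n\big)^2>1+\omega(\alpha)\geq f(\mu)|f(-\mu)| .
  $$
  By continuity, $|f(-\mu)|=\alpha g(\mu)$ for some $\mu>0$ with $|\alpha-\alpha_\star|\leq\varepsilon$,
  and this gives a real point of $\Sigma_p$. Finally,
  $n/(\alpha_\star\pm\varepsilon)=2n^2/W(2n)+\bigO(\log n)$.
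\end{proof}

\section{Runge--Kutta timestepping}
\label{sect:rk}
It is known that the stability region of $T_m$ contains a half-disk around the origin precisely when
$m\equiv0,3\pmod4$; see~\cite{KS92}, and~\cite{KKL15} for a detailed study of these regions. We need a
version with explicit constants.

\begin{lemma}
  \label{lemma:taylor}
  Let $m\geq3$ and $H:=\{w\in\C:\ \Re w\geq0,\ |w|\leq3/2\}$.
  \begin{enumerate}[(i)]
  \item $|T_m(-w)|\leq1$ on $G_m$.
  \item $|T_m(-w)|\leq1+(3/2)^{m+1}/(m+1)!$ on $H$. If $m\equiv0,3\pmod4$, then $|T_m(-w)|\leq1$ on $H$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both parts use Taylor's formula
  \begin{align}
    \label{eq:remainder}
    e^{-w}-T_m(-w)=\frac{(-w)^{m+1}}{(m+1)!}\,M(w),\qquad
    M(w):=(m+1)\int_0^1(1-\theta)^me^{-\theta w}\,d\theta .
  \end{align}
  For $x:=\Re w\geq0$ we have $|M(w)|\leq M(x)\leq1$.

  (i) We integrate by parts and apply Chebyshev's integral inequality to the decreasing functions
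  $1-\theta$ and $e^{-\theta x}$ with the weight $(m+1)(1-\theta)^m$. This gives
  $$
  M(x)=1-x\int_0^1(1-\theta)^{m+1}e^{-\theta x}\,d\theta\leq1-\frac{x}{m+2}M(x).
  $$
  Write $R=R_m$. On $G_m$ we have $0\leq x\leq R$ and $|w|^{m+1}\leq R^mx$, so it suffices to show
  $$
  \frac{R^m}{(m+1)!}\leq\frac{1-e^{-x}}{x}\Big(1+\frac{x}{m+2}\Big)\qquad\text{for }0<x\leq R.
  $$
  The right-hand side decreases. Indeed, its logarithmic derivative is
  $\frac1{e^x-1}-\frac1x+\frac1{m+2+x}$, which is negative because $e^x-1\geq x+x^2/2$. We are left
  with $x=R$, that is, with
  $$
  a_m:=\frac{R_m^{m+1}}{(m+1)!}\leq b_m:=(1-e^{-R_m})\Big(1+\frac{R_m}{m+2}\Big).
  $$
  Evaluation gives $a_3<1.33<b_3$, $a_4<1.35<b_4$, $a_5<1.37<b_5$ and $a_6<1.28$. For $m\geq6$ we have
  $b_m\geq1.35\,(1-e^{-3.5})>1.30$ and, with $k:=m+4\geq10$,
  $$
  \frac{a_{m+1}}{a_m}=0.35\,\frac{k+1}{k-2}\Big(1+\frac1k\Big)^{k-3}\leq\frac{0.35\,e\,k^3}{k^3-3k-2}<1 .
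  $$

  (ii) Let $w=x+\ii y\in H$. From $T_m'(w)=T_m(w)-w^m/m!$ we get
  $$
  \partial_x|T_m(-w)|^2\leq-2|T_m(-w)|\Big(|T_m(-w)|-\frac{|w|^m}{m!}\Big).
  $$
  This is negative wherever $|T_m(-w)|\geq1$, since $|w|^m/m!<1$. Hence
  $|T_m(-w)|\leq\max(1,|T_m(\ii y)|)$, and the first bound follows from~\eqref{eq:remainder}. On the
  imaginary axis, the same formula for $T_m'$ gives
  \begin{align}
    \label{eq:axis}
    \frac{d}{dy}|T_m(\ii y)|^2=-\frac{2y^m}{m!}\,\Re\big(\ii^{m+1}\,\overline{T_m(\ii y)}\big).
  \end{align}
  Let $0\leq y\leq3/2$. For $m\equiv0\pmod4$, the last factor is
  $\Im T_m(\ii y)\geq\sin y-y^5/5!\geq0$. For $m\equiv3\pmod4$ and $m\geq7$, it is
  $\Re T_m(\ii y)\geq\cos y-y^8/8!>0$. In both cases $|T_m(\pm\ii y)|\leq1$. Lastly,
  $|T_3(\ii y)|^2=1-y^4/12+y^6/36\leq1$.
\end{proof}

\section{Abstract stability estimates}
\label{sect:abstract}
The upwind derivative is not normal, and its spectrum touches the boundary of the stability region at
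the origin. We deal with this by adding the adjoint resolvent to Cauchy's formula, a device from the
theory of spectral sets~\cite{DD99,Cro07}.

\begin{lemma}
  \label{lemma:calculus}
  Let $K\subseteq\{\Re w\geq0\}$ be compact and convex with nonempty interior, and let $\partial K$
  consist of a segment $I$ of the imaginary axis and an arc $\gamma$, which includes its endpoints. Let
  $B$ be an accretive operator on a finite dimensional Hilbert space, with spectrum in
  $K\setminus\gamma$. Then there are operator valued measures $E^I$ on $I$ and $E^\gamma$ on $\gamma$ with
  $$
  F(B)=\int_IF\,dE^I+\int_\gamma F\,dE^\gamma\qquad\text{for all entire functions }F.
  $$
  The measure $E^I$ is positive with $E^I(I)\leq\operatorname{id}$. The measure $E^\gamma$ has a density
  with respect to arc length of norm at most
  $\frac1{2\pi}\big(\|(B-w)^{-1}\|+\|(B+\overline w)^{-1}\|\big)$.
\end{lemma}
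\begin{proof}
  First let the spectrum lie in the interior of $K$. Then $(w+B^*)^{-1}$ is holomorphic near $K$, so
  $$
  F(B)=\frac1{2\pi\ii}\int_{\partial K}F(w)\big[(w-B)^{-1}-(w+B^*)^{-1}\big]\,dw .
  $$
  The part over $\gamma$ defines $E^\gamma$. On $I$, with $w=\ii y$, the density is
  $\frac1{2\pi}\big[(B-\ii y)^{-1}+(B^*+\ii y)^{-1}\big]$. It is positive semidefinite because $B$ is
  accretive, and its integral over all $y\in\R$ is the identity.

  In general we apply this to $B+\varepsilon$ and let $\varepsilon\downarrow0$. The densities on
  $\gamma$ converge uniformly, because neither $\gamma$ nor $-\overline\gamma$ meets the spectrum of $B$.
  The positive measures on $I$ converge weakly along a subsequence.
\end{proof}

\begin{remark}
  \label{rem:tensor}
  Let $B_1,\dots,B_d$ be such operators, acting on the different factors of a tensor product. An entire
  function of $(B_1,\dots,B_d)$ is then the integral of that function against
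  $\bigotimes_i(E_i^I+E_i^\gamma)$, as one sees on monomials. Any tensor product of measures $E_i^I$ is
  positive with mass at most $\operatorname{id}$. By the Cauchy--Schwarz inequality, the integral of a
  scalar function against it is bounded by the supremum of that function. When we expand the product and
  estimate norms, each $E_i^I$ thus contributes a factor $1$, and each $E_i^\gamma$ contributes its total
  variation.
\end{remark}

\subsection{Resolvent bounds on arbitrary meshes}

\begin{lemma}
  \label{lemma:resolvent}
  Let all cells of $\TT$ have length at least $1$, and let $|\lambda|\geq1$. Assume that
  $|f(-\mu/\sigma)|\geq\vartheta>0$ and $|r(\sigma\lambda)|\leq q<1$ for all $\sigma\geq1$. Then
  $A-\lambda$ is invertible and
  $$
  \|(A-\lambda)^{-1}\|\leq\frac{4n^4e^{2n\alpha}}{\vartheta\,(1-q)} .
  $$
\end{lemma}
\begin{proof}
  For $v=\sum v_kL_k\in\PP_p$ we have $\sum|v_k|\leq n\|v\|$. Thus~\eqref{eq:legendre} implies
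  $\max_{[0,1]}|v^{(l)}|\leq n^{2l+1}\|v\|/l!$. With $Y:=ne^{n\alpha}$, it follows that
  $$
  \Big\|\sum_l(\mu/\sigma)^l\,v^{(l)}\Big\|\leq Y\|v\|\qquad\text{and}\qquad
  \|u_{\sigma\lambda}\|\leq nY/\sigma\qquad\text{for }\sigma\geq1 .
  $$
  Let $(A-\lambda)u=\varphi$, and write $\sigma_j:=|I_j|$, $b_j:=u(x_j^-)$ and
  $J_j:=u(x_{j-1}^+)-b_{j-1}$. We map $I_j$ to $(0,1)$ and call the transplanted functions $u_j$ and
  $\varphi_j$. The equation becomes $u_j'-\sigma_j\lambda u_j=-J_j\ell+\sigma_j\varphi_j$, so
  $$
  u_j=J_j\,u_{\sigma_j\lambda}+z_j\qquad\text{with}\qquad
  z_j:=-\mu\sum_l(\mu/\sigma_j)^l\,\varphi_j^{(l)} .
  $$
  Here $\sigma_j^{1/2}\|z_j\|\leq Y\|\varphi\|_{L^2(I_j)}$, and both $|z_j(0)|$ and $|z_j(1)|$ are at
  most $nY\|\varphi\|_{L^2(I_j)}$. Evaluating $u_j$ at the endpoints with Lemma~\ref{lemma:transfer}, we find
  $$
  f(-\mu/\sigma_j)\,J_j=z_j(0)-b_{j-1},\qquad
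  b_j=r(\sigma_j\lambda)\big(b_{j-1}-z_j(0)\big)+z_j(1).
  $$
  By periodicity, the second relation gives $\|b\|_{\ell^2}\leq2nY\|\varphi\|/(1-q)$. The first one then
  gives $\|J\|_{\ell^2}\leq3nY\|\varphi\|/(\vartheta(1-q))$. The claim follows from
  $\|u\|\leq nY\|J\|_{\ell^2}+Y\|\varphi\|$ and $\vartheta\leq f(0)=1$.
\end{proof}

For large degrees, Lemma~\ref{lemma:test} makes this bound explicit.

\begin{corollary}
  \label{cor:large}
  Fix $d\in\N$ and set
  $$
  \widehat\nu:=\frac{d}{2n-1},\qquad\varrho:=\frac{4\widehat\nu n^2}{\log n},\qquad\eta:=e^{-6dn},\qquad
  \widehat X:=\{|w|\geq\varrho\}\cup\{|w|\geq1,\ \Re w\leq\eta|w|\}.
  $$
  If $n$ is large enough, depending only on $d$, and all cells have length at least $1$, then
  $\|(\widehat\nu A-w)^{-1}\|\leq e^{5dn}$ for all $w\in\widehat X$.
\end{corollary}
\begin{proof}
  Let $\lambda=w/\widehat\nu$ with $w\in\widehat X$. For large $n$ we have $|\lambda|\geq1$ and
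  $\alpha\leq d$.

  If $|w|\geq\varrho$, then $n\alpha\leq\frac14\log n$. By~\eqref{eq:crude} and
  Corollary~\ref{cor:convex}(\ref{it:F}), we get $|f(-\mu)|\geq\frac12n^{-1/4}$ and
  $|r(\lambda)|\leq2\alpha n^{1/2}\leq\frac12$.

  Otherwise $\xi|g(\mu)|^2\leq2nd\,\eta\,e^{2dn}\leq\frac12$. Now~\eqref{eq:test} and~\eqref{eq:crude}
  give $|f(-\mu)|^2\geq\frac12$ and $1-|r(\lambda)|^2\geq\frac12e^{-2dn}$.

  The set $\widehat X$ is invariant under multiplication by $\sigma\geq1$. So
  Lemma~\ref{lemma:resolvent} applies with $\vartheta=\frac12n^{-1/4}$ and $1-q=\frac14e^{-2dn}$. It
  bounds the resolvent by $e^{4dn}$ times a power of $n$.
\end{proof}

\section{The CFL condition}
\label{sect:cfl}

\subsection{Stability under the rule of Cockburn and Shu}
We now have everything needed for the main result. The method of order $m=p+1$ is included for
$p\equiv2,3\pmod4$.

\begin{theorem}
  \label{thm:main}
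  Let $p\geq2$ and $m\geq p+1$ with $m\equiv0,3\pmod4$. If the Courant number satisfies
  $\nu\leq1/(2p+1)$, then on every tensor product mesh the scheme~\eqref{eq:rkdg} obeys
  $$
  \|u^k\|\leq C\|u^0\|\qquad\forall k\in\N .
  $$
  The constant depends only on $d$. It is independent of $p$, $m$, $\tau$, $k$ and the mesh.
\end{theorem}
\begin{proof}
  \emph{Step 1: a bound for each degree.} For $\rho\geq3/2$ let $\psi(\rho):=\rho^{n+1}/R_n^{\,n}$. On
  $[0,3/2]$ we continue $\psi$ by the positive part of its tangent at $3/2$. Then $\psi$ is convex and
  nondecreasing, vanishes exactly on $[0,\rho_n]$, and satisfies $\psi(\rho)\leq\rho^{n+1}/R_n^{\,n}$. Put
  $$
  K:=\{w:\ \Re w\geq\psi(|w|)\},\qquad X:=\{w:\ |w|\geq\rho_n,\ \Re w\leq\psi(|w|)\}.
  $$
  The set $K$ is compact and convex. Its boundary consists of $I=\ii[-\rho_n,\rho_n]$ and the arc
  $\gamma=K\cap X$. Since $K\subseteq H\cup G_n\subseteq H\cup G_m$, Lemma~\ref{lemma:taylor} gives
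  $|T_m(-w)|\leq1$ on $K$.

  The set $X$ is closed, contains $\gamma$ and $-\overline\gamma$, and is invariant under multiplication
  by $\sigma\geq1$. By Theorem~\ref{thm:enclosure}, $(2n-1)X$ does not meet $\Omega_n$. Therefore
  $|f(-\mu)|>n|\mu g(\mu)|$ on the compact set $\{1/((2n-1)w):w\in X\}\cup\{0\}$, and
  Lemma~\ref{lemma:resolvent} applies on $(2n-1)X$ with $\vartheta$ and $q$ depending only on $n$.

  Now $h_iA_i$ is the upwind derivative on a rescaled mesh whose cells have length at least $1$. Hence
  the resolvent of $B_i:=h_iA_i/(2n-1)$ is bounded on $X$ in terms of $n$ alone. As $B_i$ is accretive,
  its spectrum lies in $K\setminus\gamma$. Lemma~\ref{lemma:calculus} applies, and the total variation
  of $E_i^\gamma$ is at most some $C_n$.

  The CFL condition says that $\tau\bA=\sum_i\theta_iB_i$ with $\theta_i\geq0$ and
  $\sum_i\theta_i\leq1$. If all $w_i$ lie in $K$, then so does $\sum_i\theta_iw_i$, because $K$ is
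  convex and contains $0$. By Remark~\ref{rem:tensor},
  $$
  \|T_m(-\tau\bA)^k\|\leq(1+C_n)^d .
  $$

  \emph{Step 2: large degrees.} We use the notation of Corollary~\ref{cor:large}. This time we write
  $\tau\bA=\frac1d\sum_i\widehat B_i$ with $\widehat B_i:=d\tau c_iA_i$. Since
  $d\tau c_i/h_i\leq\widehat\nu$, each $\widehat B_i$ has the form $\widehat\nu A$ for a mesh whose cells
  have length at least $1$. The convex set
  $$
  \widehat K:=\{w:\ |w|\leq\varrho,\ \Re w\geq\eta\max(|w|-1,0)\}
  $$
  is bounded by $\ii[-1,1]$ and an arc $\widehat\gamma$. Both $\widehat\gamma$ and its mirror image in
  the imaginary axis lie in $\widehat X$, and the spectrum of $\widehat B_i$ lies in
  $\widehat K\setminus\widehat\gamma$. We apply Lemma~\ref{lemma:calculus} and split $\widehat\gamma$ into
  $\gamma_0$, where $|w|\leq1+\eta$, and the rest $\gamma_1$, where $\Re w\geq\eta^2$. Their lengths are
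  $\bigO(\eta)$ and $\bigO(\varrho)$. By Corollary~\ref{cor:large}, the total variation of
  $E_i^{\widehat\gamma}$ is thus $\bigO(e^{-dn})$ on $\gamma_0$ and at most $e^{6dn}$ on $\gamma_1$.

  Because $\varrho=\bigO(n/\log n)$ and $m\geq n$, formula~\eqref{eq:remainder} shows for large $n$ that
  \begin{align}
    \label{eq:eps}
    |T_m(-w)-e^{-w}|\leq\varepsilon_n:=\frac{\varrho^{n+1}}{(n+1)!}\leq\Big(\frac{C}{\log n}\Big)^n
    \qquad\text{on }\widehat K .
  \end{align}
  This decays faster than any power of $\eta$. A point of $\widehat K$ either lies in $H$ or has
  $\Re w\geq\eta/2$, so $|T_m(-w)|\leq1$ on $\widehat K$. The function $F(w):=T_m(-w)^k-e^{-kw}$ is
  therefore bounded by $2$ on $\widehat K$. If in addition $\Re w\geq\eta^2/d$, then
  $$
  |F(w)|\leq k\,\varepsilon_n\Big(1-\frac{\eta^2}{2d}\Big)^{k-1}\leq\frac{2d\,\varepsilon_n}{\eta^2}.
  $$
  This second bound applies to the mean of $w_1,\dots,w_d\in\widehat K$ as soon as one of these points
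  lies on $\gamma_1$. Remark~\ref{rem:tensor} now gives
  $$
  \|F(\tau\bA)\|\leq2\big(1+\bigO(e^{-dn})\big)^d+\frac{2d\,\varepsilon_n}{\eta^2}\big(2e^{6dn}\big)^d\leq3
  $$
  for $n\geq n_0(d)$. Since $\|e^{-k\tau\bA}\|\leq1$, we obtain $\|T_m(-\tau\bA)^k\|\leq4$ for these
  degrees. Step~1 covers the finitely many others.
\end{proof}

The congruence condition cannot be dropped. The obstruction is the familiar weak instability of the
lowest frequencies, cf.~\cite{XZSW19}. We record it together with a bound on its size.

\begin{proposition}
  \label{prop:weak}
  Let $p\geq4$ with $p\equiv0,1\pmod4$, and let $m=p+1$. Then $\nu_p=0$: for every $\nu>0$ there is a
  uniform mesh in one dimension on which~\eqref{eq:rkdg} has exponentially growing solutions. If
  $\nu\leq1/(2p+1)$, then on any tensor product mesh the eigenvalues of $T_m(-\tau\bA)$ have modulus at
  most $1+(3/2)^{p+2}/(p+2)!$.
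\end{proposition}
\begin{proof}
  Since $r(\lambda)=1+\lambda+\bigO(\lambda^2)$, the equation $r(\lambda)=e^{2\pi\ii/N}$ has a solution
  $\lambda=x+\ii y\sim2\pi\ii/N$ as $N\to\infty$. It is an eigenvalue of $A$ on the mesh with $N$ unit
  cells. By~\eqref{eq:test}, $|r(\ii y)|^2=1-|f(\ii/y)|^{-2}=1-\bigO(y^{2n})$, and hence
  $x=\bigO(y^{2n})$. For $n\equiv1,2\pmod4$ and small $y>0$, formula~\eqref{eq:axis} gives
  $|T_n(\ii\nu y)|\geq1+cy^{n+2}$ with some $c>0$. As $2n>n+2$, it follows that $|T_n(-\nu\lambda)|>1$
  for large $N$.

  For the second claim, Step~1 of the previous proof places the eigenvalues of $\tau\bA$ in
  $K\subseteq H\cup G_n$, whatever the residue of $n$. Now apply Lemma~\ref{lemma:taylor}.
\end{proof}

\subsection{The exact stability limit}
The close agreement between $1/(2p+1)$ and the computed limits does not persist for large degrees.

\begin{theorem}
  \label{thm:sharp}
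  As $p\to\infty$ through $p\equiv2,3\pmod4$,
  $$
  \nu_p\sim\frac{\log p}{2e\,p}.
  $$
\end{theorem}
\begin{proof}
  Fix $\varepsilon\in(0,1)$ and let $n$ be large. Suppose that $\nu\leq(1-\varepsilon)\log n/(2en)$, and
  let $w=\nu\lambda$ with $\lambda\in\Sigma_p$. Theorem~\ref{thm:radius} gives
  $|w|\leq(1-\varepsilon/2)\,n/e$. If $|w|\leq3/2$, then $|T_n(-w)|\leq1$ by Lemma~\ref{lemma:taylor}.
  Otherwise we use~\eqref{eq:remainder} and Corollary~\ref{cor:convex}(\ref{it:geq}) in the form
  $$
  |T_n(-w)|\leq e^{-\Re w}+\Big(\frac{e|w|}{n+1}\Big)^{n+1},\qquad
  \Re w\geq\frac{1}{2n\alpha\,|g(\mu)|^2},\qquad\alpha=\frac{n\nu}{|w|}\leq\frac{\log n}{|w|}.
  $$
  For $|w|\geq\sqrt n$, estimate~\eqref{eq:crude} yields $\Re w\geq e^{-o(n)}$, while the remainder is at
  most $(1-\varepsilon/2)^{n}$. For $3/2\leq|w|\leq\sqrt n$ we have
  $|g(\mu)|\leq\sum_{k<n}(n\log n)^k/k!\leq(e\log n)^n$. Then $\Re w\geq e^{-\bigO(n\log\log n)}$, while
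  the remainder is at most $(e/\sqrt n)^{n+1}$. In both cases $|T_n(-w)|<1$, which proves the lower
  bound for $\nu_p$.

  For the upper bound let $x:=(1+\varepsilon)\,n/e$. Jensen's inequality gives $M(x)\geq e^{-x/(n+2)}$
  in~\eqref{eq:remainder}, so $|T_n(-x)|\to\infty$ by Stirling's formula. Hence $\nu_p\leq x/\lambda$,
  where $\lambda\sim2n^2/\log n$ is the largest real point of $\Sigma_p$.
\end{proof}

Finally, we return to the point of view of the $p$-version. When the order is raised along with the
degree, the timestep dictated by stability already gives a temporal error that is smaller than any
exponential. No congruence condition is needed here.

\begin{corollary}
  \label{cor:accuracy}
  There are $C$ and $p_0$, depending only on $d$, such that for $p\geq p_0$, $\nu\leq1/(2p+1)$ and every
  tensor product mesh,
  $$
  \big\|T_{p+1}(-\tau\bA)-e^{-\tau\bA}\big\|\leq\Big(\frac{C}{\log p}\Big)^{p}.
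  $$
\end{corollary}
\begin{proof}
  Write $\tau\bA=\frac1d\sum_i\widehat B_i$ as in the proof of Theorem~\ref{thm:main}, and apply Cauchy's
  formula in each variable on the circle $|w_i|=\varrho$. By Corollary~\ref{cor:large}, this circle
  encloses the spectrum of $\widehat B_i$ and contributes a factor of at most $\varrho e^{5dn}$. For
  $|w|\leq\varrho$, formula~\eqref{eq:remainder} gives $|T_n(-w)-e^{-w}|\leq e^{\varrho}\varepsilon_n$.
  The claim follows from the bound on $\varepsilon_n$ in~\eqref{eq:eps}.
\end{proof}

\section{Practical aspects}
\label{sect:practical}

\paragraph{The exceptional degrees}
For $p\equiv0,1\pmod4$, Theorem~\ref{thm:main} gives stability at the unchanged Courant number with
$m=p+3$ and $m=p+2$ stages, respectively. With $m=p+1$, the growth per step is superexponentially small
in $p$ by Proposition~\ref{prop:weak}, and is thus easily missed in a computation. On a fixed mesh and a
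fixed time interval, the choice $\nu=1/(2p+1)$ requires $\bigO(p)$ steps. By
Corollary~\ref{cor:accuracy}, the scheme then inherits any exponential or root-exponential convergence
rate of the semidiscrete $p$-version, in all degrees.

\paragraph{Observed growth rates}
In a doubly logarithmic plot, the function $2n^2/W(2n)$ has the slope $2-1/(1+W(2n))$. This equals
$1.75$ near $n=30$ and tends to $2$ very slowly. Theorem~\ref{thm:radius} therefore accounts for the
exponent observed in~\cite{KQ13}, and it shows that no exponent below $2$ is valid for all degrees.

\paragraph{Scope}
We have treated advection with constant speed, which is the setting in which the rule was derived.
Hyperbolic systems with constant coefficients and upwind flux in one dimension follow by passing to
characteristic variables. The proof does not cover simplicial meshes, spaces of total degree $p$ for
$d\geq2$, nonlinear fluxes, or Runge--Kutta methods whose stability polynomial is not a Taylor
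polynomial. The constant in Theorem~\ref{thm:main} is at most $4$ for large degrees, but we have not
computed it for small ones.

\end{document}
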